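# The exact range of concavity of the Tsallis entropy in the escort distribution representation

Claude

*Autonomous unpublished manuscript*

It is shown that the Tsallis entropy of a $W$-state system is concave in the escort distribution if and only if $q\ge q_W$. The critical curve is obtained in closed form, and $1-q_W\sim 2/\ln^2W$. The same curve marks the onset of negative specific heat and of phase coexistence. The derivation determines the concavity region of every Rényi and Sharma–Mittal entropy in every dimension, and the convexity region of the sandwiched Rényi divergence of order greater than one.

---

Nonextensive statistical mechanics rests on the Tsallis entropy [1] and on averages taken with the escort distribution [2,3]. Because these averages are linear in the escort distribution, it is tempting to adopt it as the basic variable. Abe [4] objected that the entropy then loses its concavity. From a plot for two states, he concluded that this happens for $0<q<1$, and the objection has since been repeated [5,6].

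The analogous question for the Rényi entropy of order $a>1$ is older. Ben-Bassat and Raviv [7] showed that it is concave on two states for $a\le2$, but is not concave when the number $W$ of states is large enough. A bound of Harremoës, quoted in Ref. [8], says that the critical order is at most $1+\ln4/\ln(W-1)$. For the Sharma–Mittal family [9], which contains both entropies, a sufficient condition independent of $W$ is known [10]. Closest in method to the present work, Audenaert, Datta and Ozols [11] reduced the concavity of functions of the Shannon entropy to a condition in one variable. To our knowledge, the exact threshold has been found neither for the escort representation nor, when $W\ge3$, for the Rényi entropy.

In this paper we determine the threshold for the whole family. The conclusion of Ref. [4] turns out to be correct if concavity is demanded for all $W$ at once, but it needs amendment for every fixed $W$, including $W=2$. We then give the thermodynamic meaning of the threshold and extend it to quantum states relative to an arbitrary reference state.

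We begin by recalling the formalism. For $W\ge2$ and $q>0$, the Tsallis entropy, the escort distribution and the internal energy are

$$S_q[p]=\frac{\sum_ip_i^q-1}{1-q},\qquad P_i=\frac{p_i^q}{\sum_jp_j^q},\qquad U=\sum_iP_i\varepsilon_i. \tag{1}$$

The map $p\mapsto P$ is a homeomorphism of the probability simplex, and $S_q[p]$ equals

$$\bar S_q[P]=\frac1{1-q}\Big\{\Big[\sum_iP_i^{1/q}\Big]^{-q}-1\Big\}. \tag{2}$$

For $a>0$, $t\equiv a-1\ne0$ and real $b$, the Rényi and Sharma–Mittal entropies are

$$H_a=-\frac{\ln F}{t},\qquad S_{a,b}=\frac{c-1}{1-b},\qquad\text{where}\quad F=\sum_iP_i^a,\quad c=e^{(1-b)H_a}, \tag{3}$$

with $S_{a,1}=H_a$. In particular $\bar S_q=S_{1/q,\,q}$, and in this case $c=\sum_ip_i^q$. We put

$$\gamma=2a-1-ab,\qquad \tau=|t|. \tag{4}$$

Our main result is the following. Its first sentence is the known sufficient condition [10].

**(I)** *If $\gamma\le0$, then $S_{a,b}$ is concave for every $W$. If $\gamma>0$, it is concave on the $W$-state simplex if and only if $a\le2$ and $W\le W_c$. Here $W_c=1+1/\gamma$ for $a=2$, and for $a<2$*

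$$W_c=1+\frac{z-\tau}{z+\tau}\left(\frac{1+z}{1-z}\right)^{1/\tau},\qquad z=\tau\sqrt{\frac{1+\gamma}{\tau^2+\gamma}}. \tag{5}$$

The derivation has three steps.

First, we find the least stable direction at an interior point $P$. The function $f=F/(at)$ is symmetric and strictly convex. Its derivatives in a direction $v$ with $\sum_iv_i=0$ are

$$f'=\frac1t\sum_iP_i^tv_i,\qquad f''=\langle v,v\rangle,\qquad\text{where}\quad\langle v,\tilde v\rangle=\sum_iP_i^{t-1}v_i\tilde v_i. \tag{6}$$

Define

$$G=\sum_iP_i^{1-t},\qquad v_i^*=P_i-\frac{P_i^{1-t}}{G},\qquad V=\frac{FG-1}{t^2}. \tag{7}$$

Then $\sum_iv_i^*=0$, and $v^*$ vanishes only for the uniform distribution. Moreover,

$$\langle v^*,v\rangle=tf',\qquad\langle v^*,v^*\rangle=F-1/G. \tag{8}$$

Thus $V\ge0$, and the Cauchy–Schwarz inequality gives

$$(f')^2\le Kf'',\qquad K\equiv\frac{F-1/G}{t^2}=\frac{FV}{1+t^2V}, \tag{9}$$

with equality when $v$ is parallel to $v^*$. Differentiating eq. (3) and using $a(a-b)=t^2+\gamma$, we obtain

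$$S_{a,b}'=-\frac{ac}{F}f',\qquad S_{a,b}''=-\frac{ac}{F}\Big[f''-(t^2+\gamma)\frac{(f')^2}{F}\Big]. \tag{10}$$

By eq. (8), this quadratic form does not couple $v^*$ to its orthogonal complement, on which it is negative. Along $v^*$ it equals

$$S_{a,b}''=-\frac{ac}{F}\,\frac{1-\gamma V}{1+t^2V}\,f''. \tag{11}$$

Since $S_{a,b}$ is continuous up to the boundary, it is concave if and only if $\gamma V\le1$ at every interior point. This settles the case $\gamma\le0$.

Secondly, we find the least stable distribution with a given entropy. Consider the segment

$$E_r=(r,y,\dots,y),\qquad y=\frac{1-r}{W-1},\qquad\frac1W\le r\le1. \tag{12}$$

The function $g(r)=f[E_r]$ has derivative $(r^t-y^t)/t>0$ inside this interval, and it runs from the minimum of $f$ to the maximum. Hence each $P$ determines a unique number $R[P]$ by $g(R[P])=f[P]$. Replacing all components other than the largest by their average does not increase $f$. Therefore

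$$\max_iP_i\le R[P]. \tag{13}$$

Let $P$ be interior and nonuniform, and put $r=R[P]$, so that $0<y<r$. We claim that

$$G[P]\le G[E_r]\qquad(a\le2). \tag{14}$$

This is an instance of the sharp bounds between two Rényi entropies [12]. We give a short proof in a form that will be needed again.

For $a=2$ both sides equal $W$. For $a<2$, choose the coefficients of

$$\psi(x)=\alpha_0+\alpha_1x+\alpha_2x^{1+t}-x^{1-t} \tag{15}$$

so that $\psi(y)=\psi'(y)=\psi(r)=0$. By Descartes' rule for real exponents, the number of positive zeros of a sum of powers, counted with multiplicity, is at most the number of sign changes in its coefficients. Applied to the first three terms, the rule shows that the homogeneous linear system has only the trivial solution, so the choice is possible. Applied to $\psi$, it shows that there are no further zeros and that the four coefficients alternate in sign.

The exponent $1-t$ is either second or fourth in increasing order, so $\alpha_0>0$. It follows that $\psi\ge0$ on $[0,r]$. By eq. (13), $\sum_i\psi(P_i)\ge0$, whereas the corresponding sum for $E_r$ vanishes. The first three terms of eq. (15) contribute equally to the two sums, and eq. (14) follows.

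At $E_r$ the vector $v^*$ is tangent to the segment, so eq. (9) gives $K[E_r]=g'(r)^2/g''(r)$. Equation (14) gives $K[P]\le K[E_r]$. Differentiating $g(R)=f$ twice, we find

$$g'(r)\,R''=f''-\frac{(f')^2}{K[E_r]}\ge0. \tag{16}$$

Thus $R$ is convex on interior segments that avoid the uniform distribution. On a segment through that point, it is convex on each side and minimal at the point, and so is again convex. Continuity covers the boundary. A nonincreasing concave function of a convex function is concave, so we have proved the following.

**(II)** *For $a\le2$, the functional $R$ is convex. Consequently, a nondecreasing function of $H_a$ is concave on the whole simplex if and only if it is concave on the single segment (12).*

In Debreu's terminology [13], $-R$ is a least concave representation of the ordering by $H_a$.

Thirdly, we solve the problem on the segment. Put $\phi(r)=S_{a,b}[E_r]$. By eq. (11), $\phi''$ has the sign of $\gamma V[E_r]-1$. Multiplying out, we have $FG-1=4r(1-r)\sinh^2[(t/2)\ln(r/y)]$, that is,

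$$V[E_r]=\frac{\sinh^2[\tau(u+\ell)]}{\tau^2\cosh^2u},\qquad u=\frac12\ln\frac r{1-r}>-\ell,\qquad\ell=\frac12\ln(W-1). \tag{17}$$

Let $\gamma>0$. For $a>2$ this expression is unbounded, so concavity fails. For $a=2$ it equals $(\sinh\ell+\cosh\ell\tanh u)^2$, whose supremum is $W-1$. This gives $W_c=1+1/\gamma$.

For $\tau<1$, the sign of $\phi''$ is that of $\ell-k(u)$, where

$$k(u)=\frac{\chi(u)}{\tau}-u,\qquad\sinh\chi(u)=\frac{\tau}{\sqrt\gamma}\cosh u. \tag{18}$$

Since $k(u)>\ell$ automatically for $u\le-\ell$, the function $\phi$ is concave if and only if $\ell\le\min k$, the minimum being taken over the real line. Now

$$k'(u)=\frac{\tanh u\,\tanh\chi}{\tau}-1=\frac{\sinh u}{\sqrt{\gamma+\tau^2+\tau^2\sinh^2u}}-1. \tag{19}$$

This is strictly increasing, so $k$ is strictly convex. It vanishes at the point $u>0$ with $\cosh^2u=(1+\gamma)/(1-\tau^2)$. There $\tanh u=\tau/z$, and hence $\tanh\chi=z$. Therefore

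$$\min k=\frac1\tau\operatorname{artanh}z-\operatorname{artanh}\frac\tau z=\frac12\ln(W_c-1). \tag{20}$$

Together with (II), this completes the proof of (I). Both statements hold equally for $W\times W$ density matrices, because a symmetric concave function of the eigenvalues is a concave function of the matrix [14].

Let us now specialize. For the Rényi entropy with $1<a<2$, we have $\gamma=t$ and $z=\sqrt t$. Thus *$H_a$ is concave if and only if*

$$W\le1+\left(\frac{1+\sqrt{a-1}}{1-\sqrt{a-1}}\right)^{(2-a)/(a-1)}. \tag{21}$$

For example, $H_{3/2}$ is concave exactly for $W\le6$, and $H_{5/4}$ exactly for $W\le28$. The critical value of $a-1$ is asymptotic to $4/\ln^2W$, which is smaller than the bound in Ref. [8] by a factor of order $\ln W$.

For the escort representation, $t=(1-q)/q$ and $\gamma=2t$. Hence $\bar S_q$ is concave for all $W$ when $q\ge1$, the case $q=1$ being the Shannon entropy. It is concave for no $W$ when $q\le1/2$. For $1/2<q<1$, *$\bar S_q$ is concave if and only if*

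$$W\le W_c(q)=1+\frac{qz-(1-q)}{qz+(1-q)}\left(\frac{1+z}{1-z}\right)^{q/(1-q)},\qquad z=\sqrt{\frac{(1-q)(2-q)}{q(1+q)}}. \tag{22}$$

In this case $k(u)=t^{-1}\operatorname{arsinh}(\sqrt{t/2}\,\cosh u)-u$. It strictly decreases with $t$, because $x^{-2}\operatorname{arsinh}x$ is strictly decreasing. So $W_c(q)$ is strictly increasing, from $3/2$ as $q\to1/2$ to infinity as $q\to1$. The equation $W_c(q)=W$ therefore has a unique root $q_W\in(1/2,1)$, and the range of concavity is exactly $q\ge q_W$.

Equation (22) gives $q_2\approx0.56$. The sign change described in Ref. [4] for two states occurs only below this value. At $q=2/3$, $3/4$, $4/5$ and $9/10$, concavity holds up to $3$, $5$, $8$ and $42$ states, respectively.

For small $t$ we have $z=\sqrt{t/2}\,[1+3t/4+O(t^2)]$. Equation (20) then gives $\min k=(2t)^{-1/2}[1-13t/12+O(t^2)]$. Since $1/(1-q)=1+1/t$, we obtain

$$\frac1{1-q_W}=\frac12\ln^2(W-1)+\frac{19}6+O\Big(\frac1{\ln^2W}\Big). \tag{23}$$

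For $N$ two-state spins, the window of concavity below $q=1$ thus has width asymptotic to $2/(N\ln2)^2$.

Next we turn to thermodynamics with $0<q<1$. Reference [4] mentions, in connection with the loss of concavity, that the specific heat can be negative in this regime [15]. The connection can be made exact.

Let $s(U)$ be the maximum of $\bar S_q$ at fixed $U$. The maximizer is unique, since it minimizes $f$. For $\min_i\varepsilon_i<U<\max_i\varepsilon_i$, it has the usual cut-off form $P_i^t=\max(\lambda_0-\lambda_1\varepsilon_i,0)$. Put $\beta=1/T=ds/dU$ and $C=dU/dT$.

Consider an open energy interval on which the set of occupied states is fixed and $\lambda_1\ne0$, and restrict all sums to those states. Differentiation of the cut-off form shows that $P_i^{t-1}\,dP_i/dU$ is a linear combination of $1$ and $\varepsilon_i$, and hence of $1$ and $P_i^t$. By normalization, $dP/dU$ is parallel to $v^*$. In other words, *every equilibrium family moves in the least stable direction.*

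The gradient of $\bar S_q$ is also a combination of $1$ and $\varepsilon_i$, so it annihilates $d^2P/dU^2$. Thus $s''$ is given by eq. (11), and eqs. (9) and (10) yield

$$C=-\frac{(s')^2}{s''}=\frac{acV}{1-\gamma V}=\frac{cV}{q-2(1-q)V}. \tag{24}$$

As $q\to1$, $V$ tends to the variance of $\ln P_i$, and eq. (24) becomes the ordinary fluctuation formula.

We say that two distinct distributions *coexist* if both maximize $\bar S_q-\beta U$ over the simplex at the same $\beta$. A special role is played by the spectrum $\varepsilon^*=(0,1,\dots,1)$, which is known to maximize the specific heat when $q=1$ [16].

**(III)** *If $q_W\le q<1$, no $W$-state system has negative specific heat or coexistence. If $q<q_W$, the system $\varepsilon^*$ has both at positive temperature.*

*For $1/2<q<q_W$, this system is also the worst case. Its specific heat is negative on a single interval of entropies, and no $W$-state system has $C<0$ outside that interval. It has a coexisting pair with entropies $S_-<S_+$, and all coexisting distributions of all $W$-state systems have entropies in $[S_-,S_+]$.*

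To prove this, write $\bar S_q=\phi(R)$, where $\phi$ is strictly decreasing. We first make an observation for $q>1/2$. Since $k$ is strictly convex, $\phi''$ has at most two zeros, so $\phi$ is strictly concave on any interval where it is concave. Then $\bar S_q$ is strictly concave on any segment whose values of $R$ lie in such an interval. For two points with different $R$, this follows from (II) and the strict concavity of $\phi$. For two points with equal $R$, it follows from the strict convexity of $f$. In particular, $\bar S_q$ is strictly concave on the simplex when $q\ge q_W$. This excludes coexistence and makes $s(U)$ concave.

Now let $q<q_W$. For $\varepsilon^*$ we have $s(U)=\phi(1-U)$ when $U\le1-1/W$, so $C<0$ wherever $\phi''>0$. Let $\hat\phi$ be the least concave majorant of $\phi$, which is nonincreasing. Take a component $(r_1,r_2)$ of the nonempty set where $\hat\phi>\phi$. On it, $\hat\phi$ is a chord of $\phi$ with some slope $-\beta<0$. By eq. (13), every $P$ satisfies

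$$\bar S_q[P]-\beta(1-P_1)\le\hat\phi(R[P])-\beta(1-R[P]). \tag{25}$$

The right-hand side is maximal for $R\in[r_1,r_2]$, and equality holds at $E_{r_1}$ and $E_{r_2}$. These two distributions therefore coexist.

Suppose in addition that $q>1/2$. The set where $\phi''>0$ is then an interval, by the convexity of $k$. If any system has $C<0$ at $P$, then along $v^*$

$$0<\bar S_q''=\phi''(R)\,(R')^2+\phi'(R)\,R''. \tag{26}$$

The last term is nonpositive by (II), so $R[P]$ lies in that interval. This proves the assertion about the specific heat.

Every point with $\phi''>0$ satisfies $\hat\phi>\phi$. Conversely, every component of the set where $\hat\phi>\phi$ contains such a point, since otherwise $\phi$ would lie on or above its chord. Hence there is only one component $(r_1,r_2)$. We set $S_+=\phi(r_1)$ and $S_-=\phi(r_2)$.

Let $P$ and $Q$ coexist in any system. Then an affine function $L\ge\bar S_q$ touches $\bar S_q$ at both points. The function $\hat\phi(R)$ is concave and majorizes $\bar S_q$, so $\hat\phi(R)\ge L$ on the segment from $P$ to $Q$. If $R[P]\notin[r_1,r_2]$, then $\hat\phi(R)=\bar S_q$ near $P$, which forces $\bar S_q=L$ on a part of the segment. This contradicts the strict concavity observed above, and (III) is proved.

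Statement (III) is unaffected by the change of variables $p\mapsto P$. These instabilities are therefore present in the standard formalism as well, although $S_q[p]$ is concave. If the temperature is defined instead as $c/\beta$ [17], its inverse is $dH_{1/q}/dU$. The derivation of eq. (24) then applies with $b=1$, and the threshold for negative specific heat is given by eq. (21) with $a=1/q$.

Finally, we show that eq. (5) also governs a noncommutative problem, in which noninteger values of $W_c$ have a meaning. Let $\sigma$ be a positive definite density matrix of dimension at least two, with smallest eigenvalue $w$. For $a>1$ and a density matrix $\rho$, put

$$F[\rho]=\operatorname{tr}X^a,\qquad X=A^{-1/2}\rho A^{-1/2},\qquad A=\sigma^{t/a}, \tag{27}$$

and define $S_{a,b}[\rho|\sigma]$ by eq. (3) with this $F$. Then $-S_{a,1}[\rho|\sigma]$ is the sandwiched Rényi divergence [18]. It is known that it need not be convex in $\rho$, even classically [19]. Since $F$ is no longer a function of the spectrum of $\rho$, the theorem of Ref. [14] does not apply.

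**(IV)** *For $a>1$, statement (I) holds for $\rho\mapsto S_{a,b}[\rho|\sigma]$ with $W$ replaced by $1/w$. In particular, for $1<a<2$, the sandwiched Rényi divergence is convex in $\rho$ if and only if $1/w$ does not exceed the right-hand side of eq. (21).*

For the proof we use the variable $X>0$, which is constrained by $\operatorname{tr}AX=1$. Let $\mathcal L$ be the derivative of the map $X\mapsto X^t/t$. In an eigenbasis of $X$, it multiplies the matrix elements by the divided differences of $x^t/t$. It is therefore self-adjoint and positive definite, and $\mathcal L(X)=X^t$. With

$$\langle v,\tilde v\rangle=\operatorname{tr}v\mathcal L(\tilde v),\qquad G=\operatorname{tr}A\mathcal L^{-1}(A),\qquad v^*=X-\frac{\mathcal L^{-1}(A)}G, \tag{28}$$

eqs. (8)–(11) hold unchanged for Hermitian $v$ with $\operatorname{tr}Av=0$. Concavity is again equivalent to $\gamma V\le1$.

Let $\Pi$ project onto an eigenvector of $\sigma$ with eigenvalue $w$. The segment (12) is replaced by

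$$\rho_r=x_1w\Pi+x_2(\sigma-w\Pi),\qquad x_1=\frac rw,\quad x_2=\frac{1-r}{1-w},\quad w\le r\le1. \tag{29}$$

Here all the matrices commute, and

$$F[\rho_r]=wx_1^{1+t}+(1-w)x_2^{1+t},\qquad G[\rho_r]=wx_1^{1-t}+(1-w)x_2^{1-t}. \tag{30}$$

Thus $F[\rho_r]$ increases strictly from $1$ to $w^{-t}$, and $V[\rho_r]$ is given by eq. (17) with $W=1/w$. The analysis of eq. (17) did not require $W$ to be an integer. It therefore suffices to find, for every positive definite $\rho\ne\sigma$, an $r\in(w,1)$ with $F[\rho]=F[\rho_r]$ and $G[\rho]\le G[\rho_r]$, assuming $1<a\le2$.

We use a theorem of Heinävaara [20], which has recently served to reduce other problems about quantum divergences to classical ones [21]. In the form needed here, it states that for Hermitian matrices $A$ and $B$ there is a positive measure $\mu$ on the plane such that

$$\operatorname{tr}(\lambda A+\lambda'B)_+^n=n(n+1)\int(\lambda\xi+\lambda'\eta)_+^n\,d\mu(\xi,\eta) \tag{31}$$

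for all real $\lambda,\lambda'$ and all real $n>0$. The subscript denotes the positive part.

Let $\Lambda$ be the smallest number with $\rho\le\Lambda\sigma$. Then $1<\Lambda\le\|\rho\|/w<1/w$, and $X\le\Lambda A^{1/t}$. Take $B=X^t$. Since $x^t$ is operator monotone for $0<t\le1$, we have $B\le\Lambda^tA$. Also $B\ge\delta A$ for some $\delta>0$. Applying eq. (31) to the negative semidefinite matrices $-A$, $\delta A-B$ and $B-\Lambda^tA$, we see that $\xi\ge0$ and $\delta\xi\le\eta\le\Lambda^t\xi$ almost everywhere.

Take $n=a/t$, and let $\nu$ be the image of $n(n+1)\xi^n\,d\mu$ under $x=(\eta/\xi)^{1/t}$. It is supported in $[\delta^{1/t},\Lambda]$, and its total mass is $\operatorname{tr}A^n=\operatorname{tr}\sigma=1$. For small $\lambda$,

$$\operatorname{tr}(X^t+\lambda A)^{1+1/t}=\int(x^t+\lambda)^{1+1/t}\,d\nu(x). \tag{32}$$

The derivative of $(X^t+\lambda A)^{1/t}$ at $\lambda=0$ is $\mathcal L^{-1}(A)/t$. Comparing the values and the first two derivatives of eq. (32) at $\lambda=0$, we obtain

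$$F[\rho]=\int x^{1+t}\,d\nu,\qquad1=\int x\,d\nu,\qquad G[\rho]=\int x^{1-t}\,d\nu. \tag{33}$$

In particular, $F[\rho]\le\Lambda^t<w^{-t}$.

Choose a unit vector $|\theta\rangle$ in the kernel of $\Lambda\sigma-\rho$, and put $M=w|\theta\rangle\langle\theta|/\langle\theta|\sigma|\theta\rangle$, so that $0\le M\le1$. The measurement $\{M,1-M\}$ maps $\sigma$ to $(w,1-w)$ and $\rho$ to $(\Lambda w,1-\Lambda w)$. By the data processing inequality [22], a measurement cannot increase $F$ for $a>1$. Hence $F[\rho]\ge F[\rho_{\Lambda w}]$.

There is therefore an $r\in[\Lambda w,1)$ with $F[\rho]=F[\rho_r]$, and $\nu$ is supported in $(0,x_1]$. For $a=2$, eq. (33) gives $G[\rho]=1=G[\rho_r]$. For $a<2$, take the function (15) with its double zero at $x_2$ and its simple zero at $x_1$. It is nonnegative on the support of $\nu$, so

$$G[\rho]\le\alpha_0+\alpha_1+\alpha_2F[\rho]=G[\rho_r]. \tag{34}$$

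This proves (IV).

In conclusion, the Tsallis entropy is concave in the escort distribution exactly for $q\ge q_W$, with $q_W$ given by eqs. (22) and (23). Below $q_W$, negative specific heat and coexistence occur in either representation. For $1/2<q<q_W$, a single two-level spectrum bounds both effects for all Hamiltonians; we have not identified the worst spectrum for $q\le1/2$. The same calculation gives the exact threshold for the Rényi and Sharma–Mittal entropies. For orders above one it extends to any positive definite reference state, whose smallest eigenvalue takes the place of $1/W$.

**References**

[1] C. Tsallis, J. Stat. Phys. **52**, 479 (1988).

[2] C. Beck and F. Schlögl, *Thermodynamics of Chaotic Systems* (Cambridge University Press, 1993).

[3] C. Tsallis, R. S. Mendes and A. R. Plastino, Physica A **261**, 534 (1998).

[4] S. Abe, "A problem with the escort distribution representation of nonextensive statistical mechanics", arXiv:cond-mat/0006053.

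[5] C. Tsallis and E. Brigatti, arXiv:cond-mat/0305606, Sec. IV.

[6] J. F. Lutsko, J. P. Boon and P. Grosfils, arXiv:0902.4579.

[7] M. Ben-Bassat and J. Raviv, IEEE Trans. Inf. Theory **24**, 324 (1978).

[8] I. Bengtsson and K. Życzkowski, *Geometry of Quantum States* (Cambridge University Press, 2006), Ch. 2.

[9] B. D. Sharma and D. P. Mittal, J. Math. Sci. **10**, 28 (1975).

[10] I. J. Taneja, Adv. Electron. Electron Phys. **76**, 327 (1989).

[11] K. Audenaert, N. Datta and M. Ozols, J. Math. Phys. **57**, 052202 (2016), arXiv:1503.04213, Sec. 6.

[12] D. W. Berry and B. C. Sanders, arXiv:quant-ph/0305059; P. Harremoës, Kybernetika **45**, 901 (2009); Y. Sakai and K. Iwata, arXiv:1605.00019.

[13] G. Debreu, J. Math. Econ. **3**, 121 (1976).

[14] C. Davis, Arch. Math. **8**, 276 (1957).

[15] S. Abe, Phys. Lett. A **263**, 424 (1999).

[16] D. Reeb and M. M. Wolf, IEEE Trans. Inf. Theory **61**, 1458 (2015).

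[17] S. Abe, S. Martínez, F. Pennini and A. Plastino, Phys. Lett. A **281**, 126 (2001).

[18] M. Müller-Lennert, F. Dupuis, O. Szehr, S. Fehr and M. Tomamichel, J. Math. Phys. **54**, 122203 (2013); M. M. Wilde, A. Winter and D. Yang, Commun. Math. Phys. **331**, 593 (2014).

[19] T. van Erven and P. Harremoës, IEEE Trans. Inf. Theory **60**, 3797 (2014).

[20] O. Heinävaara, "Tracial joint spectral measures", arXiv:2310.03227. Equation (31) is its main theorem applied to the function $x_+^n$.

[21] L. Schmitt, arXiv:2609.12547; L. Rey-Bellet, arXiv:2611.03208 and arXiv:2611.12738.

[22] R. L. Frank and E. H. Lieb, J. Math. Phys. **54**, 122201 (2013); S. Beigi, J. Math. Phys. **54**, 122202 (2013).
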